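\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Ac{{\cal A}}
\def\Bc{{\cal B}}
\def\Dc{{\cal D}}
\def\Ec{{\cal E}}
\def\Fc{{\cal F}}
\def\Hc{{\cal H}}
\def\Ic{{\cal I}}
\def\Nc{{\cal N}}
\def\Rc{{\cal R}}
\def\eps{\varepsilon}
\def\ep{\hbox{ }\hfill$\Box$\medskip}

\begin{document}

\title{Endogenous completeness of Radner equilibria with jumps\\
and applications to L\'evy and default risk economies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence of a dynamically complete Radner equilibrium in
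continuous-time economies with jumps, under conditions on the primitives alone.
This extends the theorem of Anderson and Raimondo beyond Brownian information.
The state is a nondegenerate jump-diffusion, possibly of infinite activity, and
all data may depend on the dates and marks of past events. If there are finitely
many types of jumps, a bond and finitely many stocks complete the market under a
rank condition on the terminal dividends. For a general jump distribution, the
market is complete once swaps on the jumps are added. The result holds for every
economy satisfying our assumptions, without a genericity argument. The proof
shows that the hedging operator is analytic in time and differs from its terminal
value by a compact operator. Two examples show that the conclusion can fail when
either property is lost.
\end{abstract}

\vspace{3mm}
\noindent{\bf MSC Classification (2020):} 91B50, 60G44, 60G51, 60J76.

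\section{Introduction}

Dynamic completeness is the usual route to equilibrium in continuous-time
finance. One first constructs a static Arrow--Debreu equilibrium, and then
implements it by trading in long-lived securities, as in Duffie and Huang
\cite{DH}. When the securities are specified by their real dividends, their prices
depend on the equilibrium, and completeness has to be proved. This is the problem
of endogenous completeness. Anderson and Raimondo \cite{AR} solved it for a
Brownian state variable, assuming analytic data and a nonsingular Jacobian of the
terminal dividends. Their theorem was extended to diffusions by Hugonnier, Malamud
and Trubowitz \cite{HMT}, Riedel and Herzberg \cite{RH}, Kramkov and Predoiu
\cite{KP}, and Kramkov \cite{K}. In all these works the information is Brownian.

Models of defaults, disasters and L\'evy returns require jumps, and much less is
known in that case. \v{Z}itkovi\'c \cite{Z} treats general filtrations, but his
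securities are constructed along with the equilibrium. Herzberg \cite{H} studies a
L\'evy economy with a single agent. Larsen and Sae-Sue \cite{LS} obtain explicit
incomplete equilibria in L\'evy models with exponential utilities, and Capponi and
Larsson \cite{CL} analyse equilibrium prices under default risk. The closest
general result is due to Kramkov and Pulido \cite{KPu}: for finitely many given
payoffs, the pricing measures that yield a complete market form a set which is
either empty or dense. This does not decide whether the equilibrium measure of a
given economy belongs to the set. To our knowledge, a counterpart of the
Anderson--Raimondo theorem with jumps has remained open, even for a Brownian motion
plus a compound Poisson process.

The aim of this paper is to prove such a theorem. Two difficulties have no
Brownian analogue. First, with contagion the data depend on the dates of past
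events. The jump of a price at time $t$ then involves $t$ both as the current time
and as the date of the last event. We index prices by past dates and marks, as
Pham \cite{P} does for control problems with finitely many defaults. Since our
number of events is unbounded, we solve all the indexed equations at once. We
obtain analyticity by moving the current time and all the dates with a single time
change, a variant of Angenent's parameter trick \cite{A}. Second, with infinitely
many jump sizes there is no determinant, and spanning at maturity does not imply
spanning at earlier dates. We show that the implication does hold when the market
contains swaps on the jumps. Contracts of this kind were used by Corcuera, Nualart
and Schoutens \cite{CNS} to complete a L\'evy market under a pricing measure that
preserves the independence of increments. An equilibrium measure does not in
general have this property, so that a jump also changes the price of all future
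jumps. This second effect turns out to be a Hilbert--Schmidt operator, and the
analytic Fredholm theorem takes the place of the determinant.

Our main results are a martingale representation theorem (Theorem \ref{thmrep})
and the existence of a complete equilibrium (Theorem \ref{thmeq}). They cover
every L\'evy process with a nondegenerate Gaussian part and exponential moments of
all orders. They also cover path-dependent marked point processes with bounded
intensities, with or without a diffusion component. We do not treat infinite
activity without a Gaussian part, and we ask for more smoothness in the space
variable than \cite{KP,K} do in the continuous case.

The plan is the following. Section 2 describes the state process. In Section 3, we
solve the backward system for prices and prove its analyticity in time. Section 4
contains the representation theorem, and Section 5 the equilibrium theorem.
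Applications and counterexamples are given in Section 6.

\section{Jump-diffusions with successive marked events}

We fix a horizon $T>0$ and an integer $d\geq0$. There are two kinds of jumps.
\emph{Small jumps} take values in $B=\{z\in\R^d:0<|z|\leq1\}$, which carries a
measure $\nu$ with $\int|z|^2\nu(dz)<\infty$. \emph{Events} have marks in a
standard Borel space $E$, which carries a finite measure $\eta$ and a Borel size
function $\rho\geq1$ such that
\begin{equation}\label{mom}
\int_E\exp(a\rho(e))\,\eta(de)<\infty\qquad\mbox{for all }a>0.
\end{equation}
We let $Z$ be the disjoint union of $B$ and $E$, with the measure $m=\nu+\eta$. We
use the following notations.

\smallskip
\noindent- A \emph{history} is a finite sequence
$h=(\theta_1,e_1,\ldots,\theta_k,e_k)$, $k\geq0$, with
$0\leq\theta_1\leq\ldots\leq\theta_k\leq T$ and $e_j\in E$. Its last date is
$\theta(h)$, with $\theta(\emptyset)=0$, and $h\oplus(t,e)$ is $h$ followed by
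$(t,e)$. The measure $dh$ is $d\theta_1\ldots d\theta_k\,\eta^{\otimes k}$ on
histories of length $k$, and gives mass one to $\emptyset$.

\smallskip
\noindent- The state space is $\Dc=\{(t,x,h):x\in\R^d,\ \theta(h)\leq t\leq T\}$. A
function of $(x,h)$ is viewed as a function on $\Dc$ that does not depend on $t$.
We set $\rho(x,h)=|x|+\sum_j\rho(e_j)$.

\smallskip
\noindent- Given a Borel map $\gamma:\R^d\times E\to\R^d$, the state after a jump
is
\[
\Gamma_z(t,x,h)=(t,x+z,h),\ \ z\in B,\qquad
\Gamma_e(t,x,h)=(t,x+\gamma(x,e),h\oplus(t,e)),\ \ e\in E,
\]
and we write $\Delta_zu=u\circ\Gamma_z-u$ for $z\in Z$.

\medskip
A real Borel function $f$ on $\Dc$ is \emph{regular} if there are $r,C>0$ and
$a\geq0$ with the following property. For all $k$, $x$ and $e_1,\ldots,e_k$, the
map $(t,\theta_1,\ldots,\theta_k)\mapsto f(t,x,h)$ extends holomorphically to the
$r$-neighbourhood of its real domain in $\C^{k+1}$, for the maximum norm. The
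extension is Borel, of class $C^3$ in $x$, and
\[
|D_x^jf|\leq C\exp(a\rho(x,h)),\qquad j=0,1,2,3.
\]
If $a=0$ can be chosen, $f$ is \emph{bounded regular}. Vector functions are treated
componentwise. A regular function $\omega$ is a \emph{regular exponent} if, with
constants independent of $x$, $k$ and the marks,
\begin{itemize}
\item[(i)] on the complex domain, $D_x^j\omega$ is bounded for $j=1,2,3$, and
$\omega$ is Lipschitz in $(t,\theta_1,\ldots,\theta_k)$ for the maximum norm;
\item[(ii)] $|\omega(t,x,h\oplus(s,e))-\omega(t,x,h)|\leq C\rho(e)$ for real
$\theta(h)\leq s\leq t$.
\end{itemize}
In this case $|\omega|\leq C(1+\rho(x,h))$, and $\exp(\pm\omega)$ are regular. A
basic example is
\[
\omega_a(x,h)=a\Big(\sqrt{1+|x|^2}+\sum_j\rho(e_j)\Big).
\]

We are given a drift $b$, a $d\times d$ volatility matrix $\sigma$, and
intensities $\lambda(\cdot,e)\geq0$ on $\Dc$, jointly Borel with $e$. We put
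$\lambda(\cdot,z)=1$ for $z\in B$, and assume throughout:

\medskip
\noindent{\bf (H)} \ $b$, $\sigma$ and $\lambda(\cdot,e)$ are bounded regular,
uniformly in $e\in E$, and $\sigma\sigma^\top\geq\delta\,{\rm Id}$ for some
$\delta>0$. The supremum norm and the Lipschitz constant of $\gamma(\cdot,e)$ are
at most $\rho(e)$.

\medskip
Under a reference probability $\P^0$, let $W$ be a $d$-dimensional Brownian motion
and $\mu$ an independent Poisson measure on $[0,T]\times Z$ with intensity
$dt\,m(dz)$. Let $(\Fc_t)$ be their usual filtration. The atoms of $\mu$ in
$[0,t]\times E$ form a history $H_t$. The state process $\xi_t=(t,X_t,H_t)$ is
defined by $X_0=x_0$ and
\[
dX_t=b(\xi_t)dt+\sigma(\xi_t)dW_t+\int_Bz\,\big(\mu(dt,dz)-dt\,\nu(dz)\big)
+\int_E\gamma(X_{t-},e)\,\mu(dt,de).
\]
This equation has Lipschitz coefficients between events, hence a unique strong
solution. The physical probability $\P\ll\P^0$ is the Girsanov transform under
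which $W$ is a Brownian motion and $\mu$ has the compensator
$\lambda(\xi_{t-},z)\,dt\,m(dz)$. It exists since $\lambda$ is bounded and $\eta$
is finite. The same construction can be started from any point of $\Dc$. The
generator is $\partial_t+\Ac$, where
\[
\Ac u=\frac12{\rm tr}(\sigma\sigma^\top D_x^2u)+b\cdot\nabla u
+\int_B(\Delta_zu-z\cdot\nabla u)\,\nu(dz)
+\int_E\lambda(\cdot,e)\Delta_eu\,\eta(de).
\]
Under $\P^0$, every local martingale is the sum of a constant, an integral with
respect to $W$, and an integral with respect to the compensated measure $\mu$. This
property passes to every absolutely continuous probability, with $W$ and $\mu$
compensated accordingly; see Theorems III.4.34 and III.5.24 in \cite{JS}.

We need two elementary facts on the state process. Set
$\rho_t^*=\sup_{s\leq t}\rho(X_s,H_s)$.

\begin{Lemma}\label{lemmom}
For every $a>0$ there is $C$ such that
$\E[\exp(a\rho_T^*)|\Fc_t]\leq C\exp(a\rho_t^*)$ for all $t$.
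\end{Lemma}
{\bf Proof.} By {\bf (H)} and \eqref{mom}, the function $V=\exp\omega_{2a}$
satisfies $\Ac V\leq CV$. Hence $\exp(-Ct)V(\xi_t)$ is a positive supermartingale,
and $\P[\sup_{s\geq t}V(\xi_s)>y|\Fc_t]\leq CV(\xi_t)/y$. Integration gives
$\E[\sup_{s\geq t}V(\xi_s)^{1/2}|\Fc_t]\leq CV(\xi_t)^{1/2}$.
\ep

\begin{Lemma}\label{lemnull}
If a Borel set $\Nc\subset\Dc$ is null for $dt\,dx\,dh$, then $\xi_{t-}\notin\Nc$,
$dt\otimes d\P$ a.e.
\end{Lemma}
{\bf Proof.} We may work under $\P^0$ and replace $\xi_{t-}$ by $\xi_t$. Fix $t>0$.
The law of $H_t$ is absolutely continuous with respect to $dh$. It is therefore
enough to show that the conditional law $\Lambda$ of $X_t$ given $H_t=h$ has a
density when $\theta(h)<t$. We use a one-step Euler approximation, as in
\cite{FP}. Let $L$ be the compensated sum of the small jumps. The pair $(W,L)$ is
independent of $H_t$. For $\eps<t-\theta(h)$, the variable
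\[
X_{t-\eps}+\sigma(\xi_{t-\eps})(W_t-W_{t-\eps})+L_t-L_{t-\eps}
\]
is within $C\eps$ of $X_t$ in $L^1$. Its density $q_\eps$ is a mixture of Gaussian
densities, and $\|\nabla q_\eps\|_{L^1}\leq C\eps^{-1/2}$. If $j_r$ is the Gaussian
kernel of covariance $r^2\,{\rm Id}$, it follows that
\[
\|\Lambda*j_r-q_\eps\|_{L^1}\leq C\eps/r+Cr\eps^{-1/2}.
\]
Apply this at $r$ and at $r/2$, with $\eps=r^{4/3}$. We get
$\|\Lambda*j_r-\Lambda*j_{r/2}\|_{L^1}\leq Cr^{1/3}$. Thus $\Lambda*j_{2^{-n}}$
converges in $L^1$, and its limit is a density of $\Lambda$.
\ep

\section{The backward system and its analyticity in time}

\subsection{Solvability}

Fix $\beta=1/2$, and let $\omega=\omega(x,h)$ be a regular exponent. For a complex
Borel function $u$ on $\Dc$, set
\[
|u|_{\ell,t}=\sup_{h:\,\theta(h)\leq t}
\big\|\exp(-\omega(\cdot,h))\,u(t,\cdot,h)\big\|_{C^\ell(\R^d)},\qquad
\|u\|_\ell=\sup_t|u|_{\ell,t}.
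\]
We denote by $\Ec_\omega^\ell$ the Banach space of those $u$ with
$\|u\|_\ell<\infty$. Since the $x$-derivatives of $\omega$ are bounded, Taylor's
formula gives, for $z\in B$,
\begin{equation}\label{estB}
|\Delta_zu|_{\beta,t}\leq C|z|\,|u|_{1+\beta,t},\qquad
|\Delta_zu-z\cdot\nabla u|_{\beta,t}\leq C|z|^2|u|_{2+\beta,t}.
\end{equation}
For $e\in E$, the function $\omega\circ\Gamma_e-\omega$ and its Lipschitz constant
in $x$ are bounded by $C\rho(e)$. Hence
\begin{equation}\label{estE}
|u\circ\Gamma_e|_{\beta,t}\leq C\exp(C\rho(e))\,|u|_{\beta,t}.
\end{equation}
In particular $\Ac$ is bounded from $\Ec_\omega^{2+\beta}$ to $\Ec_\omega^\beta$.
We consider the system, indexed by $h$,
\begin{equation}\label{system}
u(t,x,h)=F(x,h)+\int_t^T(\Ac u+f)(s,x,h)\,ds,\qquad(t,x,h)\in\Dc.
\end{equation}

We use the following Schauder estimate; see Theorem 2.8 and Remark 2.9 in
\cite{KrP}. Let the symmetric matrix $A(t,x)$ be Borel, uniformly positive
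definite, and bounded in $C^\beta(\R^d)$ uniformly in $t$. Suppose that $v$ is
bounded in $C^{2+\beta}$, that $g$ is Borel and bounded in $C^\beta$, and that
$\partial_tv+{\rm tr}(AD^2v)=g$ on $[t,T]$ in integrated form. Then
\begin{equation}\label{schauder}
\|v(t)\|_{C^{2+\beta}}\leq C\Big(\|v(T)\|_{C^{2+\beta}}
+\sup_{t\leq s\leq T}\|g(s)\|_{C^\beta}\Big),
\end{equation}
where $C$ depends only on $d$, $T$ and the bounds on $A$.

\begin{Lemma}\label{lemsys}
For $F\in\Ec_\omega^{2+\beta}$ independent of $t$ and $f\in\Ec_\omega^\beta$, the
system \eqref{system} has a unique solution $u=\Rc(F,f)$ in
$\Ec_\omega^{2+\beta}$, and the linear map $\Rc$ is bounded. The process
$u(\xi_t)+\int_0^tf(\xi_s)ds$ is a $\P$-martingale. Moreover,
$\Rc(\exp\omega,0)\geq c\exp\omega$ for some $c>0$.
\end{Lemma}
{\bf Proof.} {\it Step 1: an a priori estimate.} Let
$\Ac_0u=\frac12\exp(\omega)\,{\rm tr}D_x^2(\exp(-\omega)u)$ and
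$\Ac_q=(1-q)\Ac_0+q\Ac$ for $q\in[0,1]$. With $v=\exp(-\omega)u$, we can write
\[
\Ac_qu=\exp(\omega)\,{\rm tr}(A_qD_x^2v)+q\,\Bc u,\qquad
A_q=\tfrac12\big((1-q){\rm Id}+q\sigma\sigma^\top\big),
\]
where $\Bc$ consists of terms of order at most one and of the two integrals. Use
the second bound in \eqref{estB} for $z$ near $0$, the first one for the other
$z\in B$, and \eqref{estE} on $E$. By interpolation between $C^\beta$ and
$C^{2+\beta}$, we obtain for each $\eps>0$
\[
|\Bc u|_{\beta,t}\leq\eps|u|_{2+\beta,t}+C_\eps|u|_{\beta,t}.
\]
Suppose that $u\in\Ec_\omega^{2+\beta}$ solves \eqref{system} with $\Ac_q$ in place
of $\Ac$. Put $K=\|F\|_{2+\beta}+\|f\|_\beta$ and
$N_\ell(t)=\sup_{s\geq t}|u|_{\ell,s}$. We apply \eqref{schauder} for each $h$,
take the supremum, and choose $\eps$ small. This gives
$N_{2+\beta}(t)\leq CK+CN_\beta(t)$. The equation itself gives
$N_\beta(t)\leq CK+C\int_t^TN_{2+\beta}(s)ds$. By Gronwall's lemma,
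$\|u\|_{2+\beta}\leq CK$, uniformly in $q$. In particular, solutions are unique.

\smallskip
\noindent{\it Step 2: existence.} For $q=0$ the system consists of separate heat
equations. The heat kernel gives a solution in $\Ec_\omega^{2+\beta}$, Borel in
$(t,x,h)$. If the solution operator $\Rc_q$ exists, the system for $q'$ reads
$u=\Rc_q(F,f+(\Ac_{q'}-\Ac_q)u)$. By Step 1, the right side is a contraction when
$|q'-q|$ is less than a fixed constant. We reach $q=1$ in finitely many steps.

\smallskip
\noindent{\it Step 3.} For fixed $h$, the function $\exp(-\omega)u$ is Lipschitz in
$t$ with values in $C^\beta$, and bounded in $C^{2+\beta}$. Hence $D_x^2u$ is
continuous in $(t,x)$, and It\^o's formula applies between events, by mollification
in $t$. It shows that $u(\xi_t)+\int_0^tf(\xi_s)ds$ is a local martingale. By Lemma
\ref{lemmom}, it is a martingale, for any starting point in $\Dc$. Finally, let
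$\bar u$ be the solution with data $(\exp(-\omega),0)$ and exponent $-\omega$. Then
$\bar u\leq C\exp(-\omega)$, and the Cauchy--Schwarz inequality gives
$\Rc(\exp\omega,0)\,\bar u\geq1$.
\ep

\subsection{Simultaneous change of all dates}

Let $\chi$ be a real smooth function with compact support in $(0,T)$, and let
$\varphi_\zeta(t)=t+\zeta\chi(t)$. We denote by $\Phi_\zeta$ the map that applies
$\varphi_\zeta$ to $t$ and to every date of $h$, and leaves $x$ and the marks
unchanged. For small real $\zeta$, it is a bijection of $\Dc$. Its key property is
\begin{equation}\label{commute}
\Phi_\zeta\circ\Gamma_z=\Gamma_z\circ\Phi_\zeta,\qquad z\in Z.
\end{equation}
We say that $u$ is \emph{analytic in} $\Ec_\omega^\ell$ if, for every such $\chi$,
the map $\zeta\mapsto u\circ\Phi_\zeta$ extends from small real $\zeta$ to a
holomorphic map from a disc around $0$ into $\Ec_\omega^\ell$. The weight $\omega$
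is kept fixed here. We use the same word for a bounded linear family
$\alpha\mapsto u^\alpha$ defined on a Hilbert space, holomorphy being then meant in
operator norm.

A bounded family in $\Ec_\omega^\ell$ which is holomorphic at each point of $\Dc$
is holomorphic in norm, because Cauchy's formula bounds the norms of its Taylor
coefficients. Consequently a regular function is analytic in
$\Ec_{\omega_a}^{2+\beta}$ for large $a$. Also, by property (i),
$\omega\circ\Phi_\zeta-\omega$ is bounded in $C^3$, uniformly in $h$ and in small
complex $\zeta$. Hence $\exp\omega$ is analytic in $\Ec_\omega^{2+\beta}$.

\begin{Proposition}\label{propan}
If $F$ is analytic in $\Ec_\omega^{2+\beta}$ and $f$ is analytic in
$\Ec_\omega^\beta$, then $u=\Rc(F,f)$ is analytic in $\Ec_\omega^{2+\beta}$. The
same holds for linear families.
\end{Proposition}
{\bf Proof.} Define $\Ac^\zeta$ by composing $b$, $\sigma$, $\lambda$ with
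$\Phi_\zeta$ in the formula for $\Ac$, and multiplying the whole operator by
$\varphi_\zeta'(t)$. Put $F^\zeta=F\circ\Phi_\zeta$ and
$f^\zeta=\varphi_\zeta'\,f\circ\Phi_\zeta$. For small real $\zeta$, the function
$u^\zeta=u\circ\Phi_\zeta$ lies in $\Ec_\omega^{2+\beta}$. By \eqref{commute} and a
change of variable in the time integral, it solves \eqref{system} with
$(\Ac^\zeta,F^\zeta,f^\zeta)$. Uniqueness in Lemma \ref{lemsys} then gives
\begin{equation}\label{neumann}
u^\zeta-\Rc\big(0,(\Ac^\zeta-\Ac)u^\zeta\big)=\Rc(F^\zeta,f^\zeta).
\end{equation}
By {\bf (H)} and Cauchy's formula, the coefficients of $\Ac^\zeta$ are power series
in $\zeta$. These converge in $C^1(\R^d)$ on a fixed disc, uniformly in $(t,h,e)$.
By \eqref{estB} and \eqref{estE}, $\Ac^\zeta-\Ac$ is therefore holomorphic as an
operator from $\Ec_\omega^{2+\beta}$ to $\Ec_\omega^\beta$. It vanishes at
$\zeta=0$. Solving \eqref{neumann} by a Neumann series gives the required extension
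of $u^\zeta$. The series does not involve $(F,f)$, so the argument applies to linear
families too.
\ep

\section{Martingale representation by stocks and jump swaps}\label{secrep}

\subsection{Securities and strategies}

In this section the state prices are given. Let $\omega(x,h)$ be a regular
exponent, $\Pi=\exp\omega$, and let $\pi>0$ be regular. We interpret $\pi(\xi_t)$
and $\Pi(\xi_T)$ as the state prices of running and terminal consumption. The
num\'eraire is a bond paying one unit of the good at $T$. With $p=\Rc(\Pi,0)$, the
pricing measure and the price of the good in bonds are
\[
\frac{d\Q}{d\P}\Big|_{\Fc_t}=\frac{p(\xi_t)}{p(\xi_0)},\qquad
\kappa_t=\frac{\pi(\xi_t)}{p(\xi_t)}.
\]
We write $W^\Q$ and $\tilde\mu^\Q$ for $W$ and $\mu$ compensated under $\Q$. The
$\Q$-intensity of $\mu$ with respect to $dt\,m(dz)$ is
$\lambda(\cdot,z)\,p\circ\Gamma_z/p$. By Lemma \ref{lemsys}, it lies between two
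positive constants on $B$, and is at most $C\exp(C\rho(e))$ on $E$.

There are $J$ stocks, with regular dividend rates $f(t,x,h)\in\R^J$ and regular
terminal dividends $F(x,h)\in\R^J$. Their values, dividends included, are
\[
S_t=\E^\Q\Big[F(\xi_T)+\int_0^T\kappa_sf(\xi_s)ds\,\Big|\,\Fc_t\Big].
\]
We fix a finite, possibly empty, set $E_0$ of atoms of $\eta$. These marks are to
be hedged by the stocks. The other jumps, in $Z_1=Z\setminus E_0$, are covered by
swaps. For $g\in L^2(Z_1,m)$, extended by zero on $E_0$, the \emph{jump swap} $g$
pays $Y_T^g$ at $T$, where
\[
Y_t^g=\int_0^t\!\!\int_Bg(z)\big(\mu(ds,dz)-ds\,\nu(dz)\big)
+\int_0^t\!\!\int_Eg(e)\,\mu(ds,de).
\]
This payoff does not depend on the state prices. If $m(Z_1)=0$, there are no swaps.
A portfolio is an element $\alpha=(\alpha^0,g)$ of $\Hc=\R^J\times L^2(Z_1,m)$, and
its value is $S_t^\alpha=\alpha^0\cdot S_t+\E^\Q[Y_T^g|\Fc_t]$.

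\begin{Lemma}\label{lemprice}
There are a regular exponent $\omega'(x,h)$ and a linear family
$(v^\alpha)_{\alpha\in\Hc}$, analytic in $\Ec_{\omega'}^{2+\beta}$, such that
$v^\alpha(T,\cdot)=\alpha^0\cdot F$ and
\begin{equation}\label{price}
S_t^\alpha=\int_0^t\kappa_s\,\alpha^0\cdot f(\xi_s)ds+Y_t^g+v^\alpha(\xi_t).
\end{equation}
For the weight $\omega'$, we have $|v^\alpha-\alpha^0\cdot F|_{1,t}\to0$ as
$t\uparrow T$, uniformly in $|\alpha|\leq1$.
\end{Lemma}
{\bf Proof.} By Proposition \ref{propan}, $p$ is analytic in
$\Ec_\omega^{2+\beta}$. Define
\[
k^g=\int_Bg(z)\Delta_zp\,\nu(dz)
+\int_Eg(e)\lambda(\cdot,e)\,p\circ\Gamma_e\,\eta(de).
\]
By \eqref{estB}, \eqref{estE} and the Cauchy--Schwarz inequality,
$\|k^g\|_\beta\leq C\|g\|_{L^2}\|p\|_{2+\beta}$. By \eqref{commute},
$k^g\circ\Phi_\zeta$ is given by the same formula with $p\circ\Phi_\zeta$ and
$\lambda\circ\Phi_\zeta$. Thus the family $(k^g)$ is analytic in
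$\Ec_\omega^\beta$. For $a$ large, it follows that the family
\[
u^\alpha=\Rc\big(\Pi\,\alpha^0\cdot F,\ \pi\,\alpha^0\cdot f+k^g\big)
\]
is analytic in $\Ec_{\omega_a}^{2+\beta}$. By the lower bound in Lemma
\ref{lemsys}, $\exp(-\omega)p$ is invertible in the Banach algebra
$\Ec_0^{2+\beta}$, and inversion is holomorphic near it. Hence
$v^\alpha=u^\alpha/p$ is analytic in $\Ec_{\omega'}^{2+\beta}$, with
$\omega'=\omega_a-\omega$.

Integration by parts shows that $p(\xi_t)Y_t^g-\int_0^tk^g(\xi_s)ds$ is a local
$\P$-martingale. It is a martingale, since the suprema of $p(\xi)$, $Y^g$ and
$k^g(\xi)$ are square integrable. Together with Lemma \ref{lemsys}, this gives
\[
\E\Big[\Pi(\xi_T)\big(\alpha^0\cdot F(\xi_T)+Y_T^g\big)
+\int_t^T(\pi\,\alpha^0\cdot f)(\xi_s)ds\,\Big|\,\Fc_t\Big]
=p(\xi_t)Y_t^g+u^\alpha(\xi_t),
\]
and \eqref{price} follows from Bayes' formula. Finally, $u^\alpha$ and $p$ are
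Lipschitz in $t$ in their weighted $C^\beta$ norms, and bounded in the
$C^{2+\beta}$ norms. The last assertion follows by interpolation.
\ep

For a state $\xi\in\Dc$, we define the \emph{hedging operator}
$\Sigma(\xi):\Hc\to\R^d\times L^2(m)$ by
\[
\Sigma(\xi)\alpha=\big(\nabla v^\alpha(\xi),\
z\mapsto g(z)+\Delta_zv^\alpha(\xi)\big).
\]
It is bounded, by \eqref{hs} below. For predictable integrands $(A,U)$, put
\[
\Ic_t(A,U)=\int_0^tA_s^\top\sigma(\xi_s)dW_s^\Q
+\int_0^t\!\!\int_ZU_s(z)\,\tilde\mu^\Q(ds,dz).
\]
A local martingale is determined by its initial value, its continuous part and its
jumps. Hence \eqref{price} gives $S^\alpha=S_0^\alpha+\Ic(\Sigma(\xi_-)\alpha)$ for
each $\alpha\in\Hc$. A \emph{strategy} is a predictable $\Hc$-valued process
$\alpha$ for which the $\Q$-local martingale $\Ic(\Sigma(\xi_-)\alpha)$ is defined.
This process is its gain, denoted by $\int\alpha\,dS$. When $\Hc$ has finite
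dimension, it is the usual vector stochastic integral.

\begin{Remark}\label{remfinite}
{\rm In general it suffices to list the swaps of an orthonormal basis of
$L^2(Z_1,m)$. Every gain is then a limit, uniformly in probability, of gains from
bounded positions in finitely many listed securities. Indeed, let $\alpha^n$ be the
projection of $\alpha$ on the stocks and the first $n$ swaps. Then
$\Sigma(\xi_{t-})(\alpha_t^n-\alpha_t)\to0$ in $\R^d\times L^2(m)$. For the
$\Q$-intensity, its jump component thus tends to zero in $L^2$ on $B$ and in $L^1$
on $E$. Let $n_t$ be the first $n$ for which these errors are all at most $\eps$.
The gain of $(\alpha_t^{n_t})$ is within $C\eps$ of that of $\alpha$, for the
$\Q$-expectation of the supremum. It remains to multiply this strategy by
$1_{n_t\leq n,\,|\alpha_t|\leq n}$ and let $n\to\infty$.}
\end{Remark}

\subsection{The representation theorem}

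Let $E_0(h)$ be the set of $e\in E_0$ for which $\lambda(\cdot,\cdot,h,e)$ is not
identically zero. In a default model, these are the names still alive. Our rank
condition involves only the terminal dividends:

\medskip
\noindent{\bf (R)} \ For $dx\,dh$ almost every $(x,h)$, the following vectors of
$\R^J$ are linearly independent:
\[
\partial_{x_i}F(x,h),\ \ i=1,\ldots,d,\qquad
F\big(x+\gamma(x,e),h\oplus(T,e)\big)-F(x,h),\ \ e\in E_0(h).
\]
We call an $\Fc_T$-measurable claim $\psi$ \emph{tempered} if
$|\psi|\leq C\exp(a\rho_T^*)$ for some $C$ and $a$. Bounded claims are tempered.

\begin{Theorem}\label{thmrep}
Assume {\bf (H)} and {\bf (R)}. Then the market is complete: for every tempered
claim $\psi$, there is a strategy $\alpha$ such that
\[
\E^\Q[\psi|\Fc_t]=\E^\Q[\psi]+\int_0^t\alpha\,dS,\qquad0\leq t\leq T.
\]
If $m(Z_1)=0$, every $\Q$-local martingale is, up to a constant, a stochastic
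integral with respect to the $J$ stocks.
\end{Theorem}

\begin{Remark}
{\rm When $E_0=\emptyset$, {\bf (R)} is the Jacobian condition of \cite{AR,KP}. No
condition on the jumps is then added to it. The replication is exact. This
contrasts with bond markets driven by infinitely many marks, where the hedging
operator is compact and completeness is in general only approximate \cite{BDKR}.
Here the term $g(z)$ in $\Sigma$ is not compact, and all the other terms are.}
\end{Remark}

\noindent{\bf Proof of Theorem \ref{thmrep}.} Let $Z(h)=Z_1\cup E_0(h)$. Denote by
$\hat\Sigma(t,x,h)$ the operator $\Sigma(t,x,h)$ followed by the restriction to
$\R^d\times L^2(Z(h),m)$. In the first three steps, we fix a pair $(x,h)$ at which
{\bf (R)} holds, with $\theta(h)<T$, and we omit it from the notation.

\smallskip
\noindent{\it Step 1: compactness and analyticity.} For
$v\in\Ec_{\omega'}^{2+\beta}$ and $t\in[\theta(h),T]$, we have
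\begin{equation}\label{hs}
|\Delta_zv(t,x,h)|\leq K(z)\,|v|_{1,t},
\end{equation}
where $K(z)=C|z|$ on $B$ and $K(e)=C\exp(C\rho(e))$ on $E$. The constant depends on
$(x,h)$, and $K\in L^2(m)$. Thus
$\Lambda_tv=(\nabla v(t,x,h),\Delta_\cdot v(t,x,h))$ defines a bounded operator from
$\Ec_{\omega'}^{2+\beta}$ to $\R^d\times L^2(m)$, or to its complexification. If
$(w^\alpha)$ is any bounded linear family in $\Ec_{\omega'}^{2+\beta}$ and
$(\alpha_n)$ is an orthonormal basis of $\Hc$, then \eqref{hs} gives
\[
\sum_n|\Delta_zw^{\alpha_n}(t,x,h)|^2\leq CK(z)^2.
\]
So $\alpha\mapsto\Lambda_tw^\alpha$ is Hilbert--Schmidt.

Let $t_0\in(\theta(h),T)$, and choose $\chi$ supported in $(\theta(h),T)$ with
$\chi(t_0)=1$. Then $\Phi_\zeta(t_0,x,h)=(t_0+\zeta,x,h)$. By \eqref{commute}, for
small real $\zeta$,
\[
\Sigma(t_0+\zeta)\alpha=(0,g)+\Lambda_{t_0}(v^\alpha\circ\Phi_\zeta).
\]
In view of Lemma \ref{lemprice}, $t\mapsto\Sigma(t)-\Sigma(T)$ extends to a
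holomorphic function on a disc centred at $t_0$, with compact values. These
extensions agree on intersections. They define a holomorphic function on a
connected complex neighbourhood of $(\theta(h),T)$.

\smallskip
\noindent{\it Step 2: the terminal operator.} We have
\[
\Sigma(t)\alpha-\Sigma(T)\alpha=\Lambda_t(v^\alpha-\alpha^0\cdot F)
+(\Lambda_t-\Lambda_T)(\alpha^0\cdot F).
\]
As $t\uparrow T$, the first term tends to zero by Lemma \ref{lemprice} and
\eqref{hs}. The second one tends to zero by dominated convergence, since $F$ is
continuous in the last date. Both limits are uniform in $|\alpha|\leq1$. Hence
$\Sigma(t)\to\Sigma(T)$ in operator norm.

The operator $\hat\Sigma(T)$ is onto. Indeed, given $(A,U)$, condition {\bf (R)}
provides $\alpha^0$ such that $\alpha^0\cdot\partial_{x_i}F=A_i$ for all $i$ and
$\alpha^0\cdot\Delta_eF(T,x,h)=U(e)$ for $e\in E_0(h)$. We then take
$g=U-\alpha^0\cdot\Delta_\cdot F(T,x,h)$ on $Z_1$. Let $M$ be a bounded right
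inverse of $\hat\Sigma(T)$.

\smallskip
\noindent{\it Step 3: surjectivity before maturity.} We recall the analytic Fredholm
theorem (Theorem VI.14 in \cite{RS}). Let $G$ be a holomorphic function on a
connected open subset of $\C$, whose values are compact operators on a Hilbert
space. Then ${\rm Id}+G$ is either nowhere invertible, or invertible outside a
discrete set. We apply this to
\[
\hat\Sigma(t)M={\rm Id}+\big(\hat\Sigma(t)-\hat\Sigma(T)\big)M.
\]
By Step 2, this operator is invertible for $t$ close to $T$. Therefore
$\hat\Sigma(t)$ is onto for all but countably many $t\in(\theta(h),T)$.

\smallskip
\noindent{\it Step 4: the exceptional set.} Let $\Nc$ be the set of $\xi\in\Dc$ at
which $\hat\Sigma(\xi)$ is not onto. The set $Z(h)$ takes finitely many values, each
on a Borel set of histories. The operator $\hat\Sigma$ is onto if and only if its
adjoint is bounded below, which can be tested on a countable dense set. Hence $\Nc$
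is Borel, and the right inverse
$\hat\Sigma^+=\hat\Sigma^*(\hat\Sigma\hat\Sigma^*)^{-1}$ is strongly measurable off
$\Nc$. By Step 3 and Fubini's theorem, $\Nc$ is null for $dt\,dx\,dh$. Lemma
\ref{lemnull} gives $\xi_{t-}\notin\Nc$, $dt\otimes d\Q$ a.e.

\smallskip
\noindent{\it Step 5: replication.} Let $N_t=\E^\Q[\psi|\Fc_t]$. By the
representation property recalled in Section 2, $N=N_0+\Ic(A,U)$ for some
predictable $(A,U)$. We check that $U_t$ can be chosen in $L^2(m)$. Lemma
\ref{lemmom} and the lower bound on $p$ give $|N_t|\leq C\exp(a\rho_t^*)$ for some
$C$ and $a$. Put $\rho(z)=1$ on $B$. At an atom $(t,z)$ of $\mu$, we have
$U_t(z)=N_t-N_{t-}$ and $\rho_t^*\leq\rho_{t-}^*+2\rho(z)$. We can therefore
truncate $U$, without changing the integral, so that
\[
|U_t(z)|\leq2C\exp\big(a\rho_{t-}^*+2a\rho(z)\big).
\]
Then $U_t\in L^2(E,\eta)$ by \eqref{mom}. On $B$, the function $U_t$ is bounded,
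the $\Q$-intensity is bounded below, and $U^2\wedge|U|$ is a.s. integrable for the
$\Q$-compensator. Hence $U_t\in L^2(B,\nu)$, $dt\otimes d\Q$ a.e.

Define $\alpha_t=\hat\Sigma^+(\xi_{t-})(A_t,U_t|_{Z(H_{t-})})$, and $\alpha_t=0$ on
the predictable null set where this is not defined. The intensity vanishes outside
$Z(H_{t-})$. So $\Ic(\Sigma(\xi_-)\alpha)=\Ic(A,U)$, as required. If $m(Z_1)=0$,
then $m$ is carried by a finite set and $U_t\in L^2(m)$ automatically. The argument
then applies to every local martingale $N$.
\ep

\section{Existence of a complete Radner equilibrium}

There are $I$ agents. Agent $i$ ranks nonnegative adapted consumption plans
$(c,\bar c)$, made of a rate and of a terminal amount, by
\[
\E\Big[\int_0^TU_i(t,c_t)\,dt+\bar U_i(\bar c)\Big].
\]
This is set to $-\infty$ when the negative part is not integrable. The utilities
are continuous on $[0,T]\times(0,\infty)$ and on $(0,\infty)$, have a positive
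derivative in $c$, and are extended to $c=0$ by their limits. We assume:

\medskip
\noindent{\bf (U)} \ For some $r,\delta>0$, the function
$\ell_i(t,y)=\log\partial_cU_i(t,\exp y)$ extends holomorphically to the
$r$-neighbourhood of $[0,T]\times\R$ in $\C^2$, with bounded first derivatives, and
$\partial_y\ell_i\leq-\delta$ at real points. The same holds for
$\bar\ell_i(y)=\log\bar U_i'(\exp y)$.

\medskip
This implies strict concavity and the Inada conditions. It allows power and
logarithmic utilities, with different risk aversions and discount rates.

Agent $i$ has a nonnegative adapted endowment $(\eps_i,\bar\eps_i)$ which is not
a.e.\ zero. It includes the dividends of the shares that she holds initially, so
that strategies describe net trades. Regularity is needed only for the aggregate:

\medskip
\noindent{\bf (E)} \ $\sum_i\eps_{i,t}=\exp y(\xi_t)$ and
$\sum_i\bar\eps_i=\exp\bar y(\xi_T)$, where $y(t,x,h)$ and $\bar y(x,h)$ are
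regular exponents.

\medskip
Consider prices as in Section \ref{secrep}. A strategy is \emph{admissible} if its
gain is a $\Q$-supermartingale. This includes all strategies whose gain is
bounded below by a $\Q$-martingale. It \emph{finances} the plan $(c,\bar c)$ for
agent $i$ if
\[
\psi_i(c,\bar c):=\bar c-\bar\eps_i+\int_0^T\kappa_t(c_t-\eps_{i,t})\,dt
\ \leq\ \int_0^T\alpha\,dS.
\]
A \emph{Radner equilibrium} consists of such prices, of plans $(c_i,\bar c_i)$, and
of admissible strategies $\alpha_i$ financing them, with two properties. First,
each plan has finite utility and is optimal among the plans that the agent can
finance. Second, markets clear:
\[
\sum_ic_i=\sum_i\eps_i,\qquad\sum_i\bar c_i=\sum_i\bar\eps_i,\qquad
\sum_i\alpha_i=0.
\]
The bond market then clears as well, since the bond position of an agent is linear
in her net consumption and her strategy.

\begin{Theorem}\label{thmeq}
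Assume {\bf (H)}, {\bf (U)} and {\bf (E)}, and let the dividends $(f,F)$ be regular
and satisfy {\bf (R)}. Then there is a Radner equilibrium whose market is complete
and whose allocation is Pareto optimal.
\end{Theorem}
{\bf Proof.} {\it Step 1: a static equilibrium.} We follow Negishi's method
\cite{N}; compare \cite{K}. Let $w$ be in the unit simplex of $\R^I$. For real
$(t,y)$, there are unique numbers $L_w(t,y)$ and $y_i$, for $w_i>0$, such that
\begin{equation}\label{foc}
\log w_i+\ell_i(t,y_i)-L_w=0,\qquad\sum_{i:\,w_i>0}\exp(y_i-y)-1=0.
\end{equation}
Put $\exp y_i=0$ if $w_i=0$. By strict monotonicity and the Inada conditions, $L_w$
and $\exp y_i$ are continuous in $w$. Some $y_i$ is at least $y-\log I$, so
$L_w\leq C(1+|y|)$ uniformly in $w$. Define $\bar L_w$ and $\bar y_i$ in the same
way. At the aggregate endowments, these functions give plans
$(c_i,\bar c_i)=(\exp y_i,\exp\bar y_i)$ which clear the goods market, and state
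prices
\[
\pi(t,x,h)=\exp L_w\big(t,y(t,x,h)\big),\qquad
\Pi(x,h)=\exp\bar L_w\big(\bar y(x,h)\big).
\]
Consider the budget surplus
\[
G_i(w)=\E\Big[\int_0^T\pi(\xi_t)(\eps_{i,t}-c_{i,t})\,dt
+\Pi(\xi_T)(\bar\eps_i-\bar c_i)\Big].
\]
It is continuous in $w$, by Lemma \ref{lemmom} and dominated convergence. Moreover
$\sum_iG_i=0$, and $G_i(w)>0$ if $w_i=0$. By Brouwer's theorem, the map
$w\mapsto(w+G^+(w))/(1+\sum_jG_j^+(w))$ has a fixed point $w$. There,
$G_i^+=w_i\sum_jG_j^+$ for all $i$. This excludes $w_i=0$. It also excludes
$\sum_jG_j^+>0$, since all the $G_i$ would then be positive. Thus all weights are
positive and $G(w)=0$. We fix this $w$.

\smallskip
\noindent{\it Step 2: regularity of the state prices.} By {\bf (U)}, the left sides
of \eqref{foc} are holomorphic and uniformly bounded on a polydisc of fixed radius
around any real solution $(t,y,y_1,\ldots,y_I,L_w)$. Their linearization in the
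unknowns is the system
\[
\partial_y\ell_i\,dy_i-dL=r_i,\qquad\sum_is_i\,dy_i=r_0,
\]
where the $s_i=\exp(y_i-y)$ are positive with sum one. It gives
\[
dL=\Big(r_0-\sum_i\frac{s_ir_i}{\partial_y\ell_i}\Big)\Big/
\sum_i\frac{s_i}{\partial_y\ell_i}.
\]
Since $-\partial_y\ell_i\in[\delta,C]$, the inverse of the linearization is
uniformly bounded. By the holomorphic implicit function theorem, $L_w$ extends to a
polydisc of fixed radius around each real $(t,y)$, with uniformly bounded
increments. These extensions agree by the identity theorem. By Cauchy's estimates,
the derivatives of $L_w$ of each positive order are bounded on a smaller uniform
neighbourhood of $[0,T]\times\R$. The same holds for $\bar L_w$.

The exponents $y$ and $\bar y$ are real at real dates and uniformly Lipschitz in
the dates. Their imaginary parts are therefore uniformly small on a small enough
complex neighbourhood, whatever the number of events. By the chain rule, $\log\pi$
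and $\log\Pi$ are regular exponents. Theorem \ref{thmrep} applies to the
corresponding prices, and the market is complete.

\smallskip
\noindent{\it Step 3: implementation.} The claims $\psi_i=\psi_i(c_i,\bar c_i)$ are
tempered and have sum zero. By Bayes' formula, $\E^\Q[\psi_i]=-G_i(w)/p(\xi_0)=0$.
For $i<I$, let $\alpha_i$ be given by Theorem \ref{thmrep} for $\psi_i$, and put
$\alpha_I=-\sum_{i<I}\alpha_i$. The gain of each $\alpha_i$ is the martingale
$\E^\Q[\psi_i|\Fc_t]$. So these strategies are admissible, finance the plans, and
clear the market.

By \eqref{foc} and {\bf (U)}, we have $|y_i|\leq C(1+|y|)$ and
$|U_i(t,\exp y_i)|\leq C\exp(C|y_i|)$, and similarly at $T$. Hence the utilities
are finite by Lemma \ref{lemmom}. If agent $i$ can finance $(c,\bar c)$, then
$\E^\Q[\psi_i(c,\bar c)]\leq0$. Since $G_i(w)=0$, this means
\[
\E\Big[\int_0^T\pi(\xi_t)(c_t-c_{i,t})\,dt+\Pi(\xi_T)(\bar c-\bar c_i)\Big]\leq0.
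\]
Concavity and \eqref{foc} give
$w_i(U_i(t,c_t)-U_i(t,c_{i,t}))\leq\pi(\xi_t)(c_t-c_{i,t})$, and the analogous
inequality at $T$. Thus $(c_i,\bar c_i)$ is optimal. Summing the same inequalities
over $i$ shows that the allocation maximizes the $w$-weighted sum of utilities
among feasible allocations. It is therefore Pareto optimal.
\ep

\section{Applications and counterexamples}

\subsection{L\'evy economies}

Let $X$ be a L\'evy process in $\R^d$ with a nonsingular Gaussian covariance, and
with a L\'evy measure $m$ such that $\int_{|z|>1}\exp(a|z|)\,m(dz)<\infty$ for all
$a$. Let the information be generated by $X$. Suppose that the dividends and the
aggregate endowments depend on $(t,X_t)$ only, that the dividends are regular, and
that {\bf (U)} and {\bf (E)} hold. For instance, the aggregate endowments may be
finite positive combinations of exponentials of affine functions of $(t,X_t)$.

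\begin{Corollary}\label{corlevy}
A complete Radner equilibrium exists in each of the following cases.
\begin{itemize}
\item[{\rm(a)}] The bond, $d$ stocks and the jump swaps are traded, and
$\det D_xF\neq0$ a.e.
\item[{\rm(b)}] The measure $m$ has finite support $\{z_1,\ldots,z_n\}$, only the
bond and $d+n$ stocks are traded, and for a.e.\ $x$,
\[
\det\big(D_xF(x),\ F(x+z_1)-F(x),\ \ldots,\ F(x+z_n)-F(x)\big)\neq0.
\]
\end{itemize}
\end{Corollary}
{\bf Proof.} Take $b$ and $\sigma$ constant, $\lambda=1$, $\gamma(x,e)=e$ and
$\rho(e)=1\vee|e|$. In case (a), let $\nu$ and $\eta$ be the restrictions of $m$ to
$B$ and to $E=\{|z|>1\}$, and let $E_0=\emptyset$. In case (b), let $\nu=0$,
$\eta=m$ and $E=E_0=\{z_1,\ldots,z_n\}$. Then apply Theorem \ref{thmeq}.
\ep

\begin{Remark}
{\rm Let $d=1$. In case (a), the functions $z^k$, $k\geq2$, are total in $L^2(m)$.
Indeed, if $g$ is orthogonal to them, the signed measure $z^2g(z)m(dz)$ has
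exponential moments and all its moments vanish, so it is zero. By orthonormalization
and Remark \ref{remfinite}, it is enough to list the contracts paying
$\sum_{t\leq T}(X_t-X_{t-})^k$, $k\geq2$. So the power-jump contracts of \cite{CNS}
also complete the market at equilibrium prices.

In case (b), the dividends $F^j(x)=\exp(a_jx)$ satisfy the condition whenever
$a_1,\ldots,a_{n+1}$ are distinct and nonzero. Indeed, a nontrivial function
$a\mapsto c_0a+\sum_lc_l(\exp(az_l)-1)$ has at most $n+1$ real zeros by Rolle's
theorem, and one of them is $a=0$.}
\end{Remark}

\subsection{Contagious defaults}

Consider $n$ names. Take $E=E_0=\{1,\ldots,n\}$ with the counting measure, $\rho=1$,
$\nu=0$ and $\gamma=0$. A name $e$ that does not appear in $h$ has the intensity
\[
\lambda(t,x,h,e)=\lambda_e(x)+\sum_{j=1}^kc_{e,e_j}\exp(-r(t-\theta_j)),
\]
where $\lambda_e\geq0$ has bounded derivatives of orders $0$ to $3$, and
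$c_{e,e'}\geq0$. We set $\lambda=0$ if $e$ appears in $h$, or if $h$ contains a
repeated name. The factor $X$ and the aggregate endowments may also react to
defaults, within {\bf (H)} and {\bf (E)}.

The market contains the bond, $d$ stocks with regular dividends, and one defaultable
bond per name. The terminal dividends of the stocks depend on $x$ only and have an
a.e.\ nonsingular Jacobian. The bond of name $e$ pays $1$ if the name survives, and
a regular recovery $R_e(X_T,\theta)<1$ if it defaults at time $\theta$. For a living
name $e$, the only nonzero component of $\Delta_eF(T,x,h)$ is that of its own bond.
Hence {\bf (R)} holds. By Theorem \ref{thmeq}, these $d+n+1$ securities support a
complete equilibrium, for any agents satisfying {\bf (U)} and any strength of the
contagion.

\subsection{Two counterexamples}

In both examples $d=0$, and there is at most one event, which occurs at a time
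$\tau$ with intensity one. The aggregate endowments are constant. Then $\Pi$ is
constant for all Pareto weights, so that $\Q=\P$.

\medskip
\noindent$\bullet$ {\it Smoothness in the event dates is not enough.} Let $E=E_0$
be a single point. Choose $s\in C^\infty([0,T])$, constant on $[0,T/2]$, with
$s(T)=0$ and $s'(T)\neq0$. A stock pays $s(\tau)-s'(\tau)$ at $T$ if $\tau\leq T$,
and nothing otherwise. Condition {\bf (R)} holds. Before the event, the price is
\[
\int_t^T\exp(t-\theta)\big(s(\theta)-s'(\theta)\big)d\theta=s(t),
\]
and its jump at $\tau$ is $-s'(\tau)$. So the price is constant on $[0,T/2]$, and
the claim $1_{\tau\leq T/2}$ has no representation as in Theorem \ref{thmrep}.
Related examples for the dependence on the current time, in the Brownian case, are
given in \cite{HMT,KP}.

\medskip
\noindent$\bullet$ {\it With infinitely many marks, spanning at maturity is not
enough.} Let the mark $e$ be uniform on $[0,1]$, and let $(g_j)_{j\geq0}$ be the
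orthonormal cosine basis, with $g_0=1$. We replace the swaps by the securities
paying $1_{\tau\leq T}$ and
\[
\big(\tau g_j(e)+(T-\tau)g_{j+1}(e)\big)1_{\tau\leq T},\qquad j\geq1.
\]
These payoffs are bounded and affine in the date. Their jumps at $T$ are
$1,Tg_1,Tg_2,\ldots$, an orthogonal basis of $L^2[0,1]$. For $j\geq1$ the price is
zero before the event, so its jump at time $t$ is $tg_j+(T-t)g_{j+1}$. The jump of
the first security does not depend on the mark. For $t\leq T/3$, the function
\[
w_t=\sum_{j\geq1}\Big(\frac{-t}{T-t}\Big)^{j-1}g_j
\]
is nonzero, bounded uniformly in $t$, and orthogonal to all these jumps. The
martingale generated by the bounded claim $w_\tau(e)1_{\tau\leq T/3}$ is thus
nonzero and orthogonal to every price process. The market is incomplete, even in
the approximate sense. Here the hedging operator is analytic in $t$, but its
difference with the terminal operator is not compact.

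\end{document}
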